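\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\def\T{\mathbb T}\def\P{\mathbb P}\def\E{\mathbb E}
\def\M{\mathcal M}\def\En{\mathcal E}\def\G{\mathcal G}\def\Rc{\mathcal R}
\def\m{\mathbf m}\def\ve{\varepsilon}\def\pp{\partial}

\title{\bf Large Deviations for the Stochastic Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the Freidlin--Wentzell large deviation principle for the stochastic Ricci flow on the two-dimensional torus. This is the logarithmic porous media equation with branching space-time white noise, a quasilinear singular equation that is critical under scaling. The principle holds for the lattice equation with no relation between the mesh and the noise strength, for all its continuum limits, and for the weak solutions of Dub\'edat and Shen started from multiplicative chaos.
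\end{abstract}

\noindent AMS subject Classification: 60F10, 60H15, 53E20, 76S05.\\
Keywords: Stochastic porous medium equation, stochastic Ricci flow, large deviation principle, Harnack inequality.

\section{Introduction and Main Results}

Let $\T=(\mathbb R/\mathbb Z)^2$, and let $\M$ be the space of finite nonnegative measures on $\T$ with the weak topology. We write $\mu(f)=\int f\,d\mu$ and $|\mu|$ for the total variation, and we identify absolutely continuous measures with their densities. A metric $\rho\,|dx|^2$ moves by Ricci flow when $\pp_t\rho=\Delta\log\rho$. Adding the noise that is white with respect to the evolving metric gives the \emph{stochastic Ricci flow} of Dub\'edat and Shen \cite{DS},
\begin{equation}\label{srf}
\pp_tX=\Delta\log X+\sqrt{2\ve X}\,\xi ,
\end{equation}
where $\xi$ is space-time white noise. Formally this is a stochastic generalized porous media equation. However, $\log X_t$ is as rough as a Gaussian free field, $X_t$ is a singular measure, and the nonlinearity has the same strength at all scales.

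Let $\T_N=(N^{-1}\mathbb Z/\mathbb Z)^2$ and $\Delta_Nu(i)=\sum_{j\sim i}(u(j)-u(i))$. In terms of the masses $X_t(i)$ at the sites, the finite difference version of (\ref{srf}) is
\begin{equation}\label{lat}
dX_t(i)=\Delta_N(\log X_t)(i)\,dt+\sqrt{2\ve X_t(i)}\,dW_t(i),\qquad i\in\T_N,
\end{equation}
with independent Brownian motions $W(i)$ and $X_0\in(0,\infty)^{\T_N}$. All masses stay positive until they vanish together (see \S3), after which we put $X_t=0$. We regard $X=X^{\ve,N}$ as a random element of $C([0,T];\M)$, with $T>0$ fixed.

The skeleton equation is
\begin{equation}\label{sk}
\pp_t\rho=\Delta\log\rho+\sqrt\rho\,g,\qquad \rho_0=z,\qquad g\in L^2([0,T]\times\T).
\end{equation}
For $\rho\in C([0,T];\M)$ let $O(\rho)=\{t\in(0,T]:\rho_t\ne0\}$. We call $\rho$ a \emph{solution} if $\rho_0=z$ and, for every compact interval $J\subset O(\rho)$, we have $\rho\in L^\infty(J;L^2)$, $\log\rho\in L^2(J;H^1)$, and (\ref{sk}) holds on $J$ in distributions. Thus a solution may collapse and expand again. We take $g=0$ outside $O(\rho)$ and define
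\[
I_z(\rho)=\frac14\|g\|_{L^2}^2=\frac14\int_{O(\rho)}\int_\T\frac{(\pp_t\rho-\Delta\log\rho)^2}{\rho}\,dx\,dt ,
\]
with $I_z(\rho)=\infty$ if $\rho$ is not a solution for any $g$. We write $LDP(\ve^{-1},I)$ for the large deviation principle with speed $\ve^{-1}$ and good rate function $I$.

\begin{thm}\label{T1}
Let $\ve_n\to0$ and $N_n\to\infty$ at arbitrary rates, and let the deterministic initial values $X_0^{\ve_n,N_n}$ converge weakly to $z\ne0$.

{\rm(a)} If $z\in L^p(\T)$ for some $p>1$, then $X^{\ve_n,N_n}$ satisfies the $LDP(\ve_n^{-1},I_z)$ on $C([0,T];\M)$.

{\rm(b)} If $z$ is any nonatomic measure, then the upper bound still holds, and $X^{\ve_n,N_n}$ converges in probability, exponentially fast, to the Ricci flow starting from $z$.
\end{thm}

Next we remove the lattice. Let $Y$ be the mean-zero free field on $\T$ with covariance $\ve(-\Delta)^{-1}$, and let $\Gamma(Y)=\,:\!e^Y\!:dx$ be its multiplicative chaos. Let $\m_\ve$ be the distribution of $e^r\Gamma(Y)/|\Gamma(Y)|$, where $r$ is independent of $Y$ and distributed by Lebesgue measure on $\mathbb R$. The field can be recovered from the measure \cite{BSS}. A \emph{weak solution} of (\ref{srf}) is a continuous $\M$-valued process, absorbed at $0$, whose marginals on $\M\setminus\{0\}$ are absolutely continuous with respect to $\m_\ve$, and such that for smooth $f$
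\[
X_t(f)-X_0(f)-\int_0^tY_s(\Delta f)\,ds
\]
is a local martingale with bracket $2\ve\int_0^tX_s(f^2)ds$. Here $Y_s$ is the field of $X_s$, and $Y_s=0$ after absorption. For $\ve<8\pi$ an $\m_\ve$-symmetric Markov family of weak solutions is constructed in \cite{DS}, where $\ve=2\sigma^2$.

\begin{thm}\label{T2}
{\rm(a)} For fixed small $\ve$, let $X_0^{\ve,N}\to z_\ve$ as $N\to\infty$. Then the laws of $X^{\ve,N}$ are tight. Let $P_\ve$ be any limit point. If $z_\ve\to z\in L^p\setminus\{0\}$ weakly, $p>1$, then $(P_\ve)$ satisfies the $LDP(\ve^{-1},I_z)$.

{\rm(b)} Let $X^\ve$ be weak solutions of $(\ref{srf})$ such that $C^{-1}\le|X^\ve_0|\le C$, the initial values satisfy an $LDP(\ve^{-1},I^0)$, and the marginal densities obey
\begin{equation}\label{dom}
\big\|d\,{\rm Law}(X^\ve_t)/d\m_\ve\big\|_{L^2(\m_\ve)}\le e^{C/\ve},\qquad 0\le t\le T.
\end{equation}
Then $X^\ve$ satisfies the LDP with speed $\ve^{-1}$ and good rate function $I^0(\rho_0)+I_{\rho_0}(\rho)$.
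\end{thm}

For the process of \cite{DS}, symmetry reduces (\ref{dom}) to the case $t=0$. It holds, for instance, if the initial field is a free field shifted by an $H^1$ function and $\log|X_0|$ is independent and uniform on an interval of length $\ve$. No uniqueness theorem for (\ref{srf}) is used, and we do not claim that the limits in (a) coincide with the process of \cite{DS}.

We now compare these results with earlier work. R\"ockner, Wang and Wu \cite{RWW} proved the LDP for generalized porous media equations whose additive noise is Hilbert--Schmidt into $H^{-1}$. Multiplicative noise and wider classes of function-valued equations were treated in \cite{Liu,Zh,TV}. In dimension two, white noise lies outside these settings. Fehrman and Gess \cite{FG} let conservative noise approach white noise under a scaling relation between its strength and its correlation length; see \cite{GH} for a related particle system. Hairer and Weber \cite{HW} need no such relation for the renormalized Allen--Cahn equation, but their proof uses a continuous solution map, which comes from subcriticality. For Liouville theory, the semiclassical limit of the \emph{static} measure is studied in \cite{LRV,GKS}. To our knowledge, even the convergence of (\ref{srf}) to the Ricci flow as $\ve\to0$ had not been proved.

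The difficulty in Theorem \ref{T1} is that $\ve\log N$ may be arbitrarily large, so the It\^o correction destroys the $H^{-1}$ estimate behind the monotonicity method. Moreover, a deterministic initial value is singular with respect to the reversible measure. Our substitute is a Harnack inequality for the transition density that does not depend on $N$ (Lemma \ref{har}). It is a probabilistic counterpart of the Aronson--B\'enilan estimate \cite{AB}. It allows us to write $\log X_t$ as a free field plus a function whose Laplacian is a bounded measure. An argument of Brezis--Merle type \cite{BM} then identifies the drift, up to finitely many atoms, and the dynamics excludes the atoms.

Section 2 treats the skeleton equation, and \S3 contains the Harnack inequality and the exponential estimates. The theorems are proved in \S4 and \S5, within the general martingale and change of measure scheme of \cite{KOV}.

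\section{The skeleton equation}

Write $u=\log\rho$, $F=\sqrt\rho\,g$ and $Z(t)=|\rho_t|$. Testing (\ref{sk}) with $1$ gives $|(\sqrt Z)'|\le\frac12\|g_t\|_2$ on $O(\rho)$. Hence $\sqrt Z\in H^1(0,T)$ and $F\in L^2(0,T;L^1)$.

On compact subintervals of $O(\rho)$ the equation $\pp_te^u=\Delta u+F$ holds in $L^2(H^{-1})$. So the standard chain rule and $L^1$-contraction apply there \cite{AL,Ot,Ca}, in the following form. Let $\beta$ be bounded and Lipschitz with $\beta'\in\{0,1\}$, and put $\Phi_\beta(r)=\int_0^r\beta(\log r')dr'$. Then, for $s<t$,
\begin{equation}\label{ent}
\int\Phi_\beta(\rho_t)+\int_s^t\|\nabla\beta(u)\|_2^2\le\int\Phi_\beta(\rho_s)+\int_s^t\!\!\int\beta(u)F .
\end{equation}
If $\tilde\rho$ is a smooth positive solution with source $\tilde F$, then
\begin{equation}\label{L1}
\|\rho_t-\tilde\rho_t\|_1\le\|\rho_s-\tilde\rho_s\|_1+\int_s^t\|F-\tilde F\|_1 .
\end{equation}

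We also use \cite[Theorem A]{GZ} and \cite[Theorem B]{DL} in complex dimension one. For each nonatomic $z\neq0$ there is a smooth positive solution $\Rc_tz$, $t>0$, of $\pp_t\rho=\Delta\log\rho$ that tends weakly to $z$ as $t\downarrow0$. If smooth positive $z_j$ of mass $|z|$ tend weakly to $z$, then the classical solutions $\Rc_tz_j$ tend to $\Rc_tz$ in $C^\infty$ for each $t>0$. By (\ref{L1}) and approximation, $\Rc_tz\to z$ in $L^1$ when $z\in L^1$.

\begin{lem}\label{start}
If $z\ne0$ is nonatomic and $\rho$ solves $(\ref{sk})$, then $\|\rho_t-\Rc_tz\|_1\le\int_0^t\|F\|_1$ before the first zero of $Z$.
\end{lem}

\begin{proof}
Choose smooth positive $z_s$ of mass $|z|$ with $\|z_s-\rho_s\|_1\to0$ as $s\downarrow0$. Then $z_s\to z$ weakly. Apply (\ref{L1}) to get $\|\rho_{t+s}-\Rc_tz_s\|_1\le\|\rho_s-z_s\|_1+\int_s^{t+s}\|F\|_1$, and let $s\downarrow0$.
\end{proof}

The next lemma assumes only (\ref{ent}), because we shall need it for paths not yet known to be solutions.

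\begin{lem}\label{Lp}
Let positive densities $\rho_t=e^{u_t}$ satisfy $(\ref{ent})$ with $F=\sqrt\rho\,g$ for $t_1<s<t\le t_2$, and either also for $s=t_1$ or with $\rho_s\to\rho_{t_1}$ in $L^1$. Then, for $1<q<p$,
\[
\sup_t\|\rho_t\|_q+\int_{t_1}^{t_2}\|\nabla u\|_2^2\le C(p,q,T,\|\rho_{t_1}\|_p,\|g\|_{L^2}).
\]
\end{lem}

\begin{proof}
In both cases (\ref{ent}) holds for $s=t_1$. Taking $\beta=1$ bounds the mass by a constant $Z_*$. For integers $k$ put
\[
\beta_k(u)=(u-k)^+\wedge1,\qquad w_k=\beta_k(u),\qquad m_k=\int\Phi_{\beta_k}(\rho).
\]
By (\ref{ent}), $m_k-\int\|F\|_1dt$ is nonincreasing, and $m_k\to0$ uniformly in $t$ as $k\to\infty$. Since $\rho w_k^2\le C\Phi_{\beta_k}(\rho)$, we also have
\begin{equation}\label{mk}
m_k'\le-\|\nabla w_k\|_2^2+C\|g_t\|_2\sqrt{m_k}\qquad\text{a.e.}
\end{equation}
Let $\alpha=p-1$. Fix $k_0$ with $Z_*e^{-k_0}\le\frac12$, let $Q_0=Z_*e^{\alpha k_0}$, and for $\eta>0$ set
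\[
Q(t)=Q_0\vee\sup_{k\ge k_0}\frac{m_k(t)}{e^{-\alpha k}+\eta}.
\]
Only finitely many $k$ matter here. If $Q(t)>Q_0$, the supremum is attained at some $k>k_0$. Comparing with $k\pm1$ shows that the differences $d_j=m_j-m_{j+1}$ satisfy $d_k>0$ and $d_{k-1}\le e^\alpha d_k$.

The set $\{u>k\}$ has area $A\le\frac12$. The definition of $m_j$ and the Sobolev inequality give
\[
d_{k-1}\ge ce^kA,\qquad d_k\le Ce^k\|w_k\|_1\le Ce^kA\|\nabla w_k\|_2 .
\]
Thus $\|\nabla w_k\|_2\ge c$, and (\ref{mk}) yields $m_k'\le C\|g_t\|_2^2m_k$. Therefore $Q'\le C\|g_t\|_2^2Q$ a.e., and the singular part of $dQ$ is nonpositive.

As $Q(t_1)\le Q_0\vee\|\rho_{t_1}\|_p^p$, Gronwall's lemma and $\eta\downarrow0$ give $\int(\rho_t-e^{k+1})^+\le m_k\le Ce^{-\alpha k}$. This proves the $L^q$ bound. For the gradient bound, take $\beta(u)=(-j)\vee u\wedge j$ in (\ref{ent}) and let $j\to\infty$.
\end{proof}

If $\|\rho\|_q$ is bounded and $|\rho|$ is bounded below, then $|u|\le C$ on a set of area at least $c$. In that case the mean $\bar u$ of $u$ satisfies
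\begin{equation}\label{mean}
|\bar u|\le C(1+\|\nabla u\|_2).
\end{equation}

\begin{prp}\label{dense}
Let $z\in L^p\setminus\{0\}$, $p>1$, and $I_z(\rho)<\infty$. There are $\theta_k\in C^\infty([0,T]\times\T)$, vanishing near $t=0$, and solutions $\rho^k$ of
\[
\pp_t\rho^k=\Delta\log\rho^k+\theta_k\rho^k,\qquad\rho^k_0=z,
\]
smooth and positive for $t>0$, such that $\rho^k\to\rho$ in $C([0,T];\M)$ and $\limsup_kI_z(\rho^k)\le I_z(\rho)$.
\end{prp}

\begin{proof}
Choose smooth $g_k\to g$ in $L^2$ vanishing near $t=0$. Choose smooth $Z_k>0$, equal to $|z|$ near $t=0$, with $\sqrt{Z_k}\to\sqrt Z$ in $H^1$. Let $\sigma_k(r)=r/\sqrt{r+1/k}$, so that $0\le\sqrt r-\sigma_k(r)\le k^{-1/2}$. Let $\rho^k$ equal $\Rc_tz$ for small $t$, and continue it with the source
\[
F_k=g_k\sigma_k(\rho^k)+c_k\rho^k,\qquad c_k(t)=\frac{Z_k'}{Z_k}-\frac{\int g_k\sigma_k(\rho^k)}{\int\rho^k}.
\]
For fixed $k$, the function $\theta_k=F_k/\rho^k$ is bounded a priori. The maximum principle then keeps the equation uniformly parabolic, so the smooth solution exists up to time $T$. Its mass is $Z_k$. Also,
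\begin{equation}\label{ck}
\|F_k/\sqrt{\rho^k}\|_2\le\|g_k\|_2+|c_k|\sqrt{Z_k},\qquad |c_k|\sqrt{Z_k}\le2|(\sqrt{Z_k})'|+\|g_k\|_2 .
\end{equation}

Fix $q\in(1,p)$. Lemma \ref{Lp} applies to $\rho^k$, uniformly in $k$. It also applies to $\rho$ on each component of $O(\rho)$, because at the left endpoint $\rho$ tends in $L^1$ either to $0$ or, by Lemma \ref{start}, to $z$. Hence $\psi=(-\Delta)^{-1}(\rho-\rho^k-Z+Z_k)$ is bounded in a H\"older space. With $y=\|\nabla\psi\|_2^2$, the Brezis--Gallou\"et inequality \cite{BG} gives $\|\psi\|_\infty^2\le Cy\log(e+1/y)$.

Put
\[
h=\|\sqrt\rho-\sqrt{\rho^k}\|_2,\qquad e_k=\|g\sqrt{\rho^k}-g_k\sigma_k(\rho^k)\|_1+|Z'-Z_k'| .
\]
Then $e_k\to0$ in $L^1(0,T)$, and
\begin{equation}\label{ck2}
|c_k|Z_k\le e_k+\|g_t\|_2h,\qquad\|F-F_k\|_1\le2e_k+2\|g_t\|_2h .
\end{equation}
Since $(a-b)(\log a-\log b)\ge4(\sqrt a-\sqrt b)^2$, we have on $O(\rho)$
\[
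\tfrac12y'+4h^2\le|Z-Z_k|\,|\bar u-\bar u^k|+\|\psi\|_\infty\|F-F_k\|_1,\qquad u^k=\log\rho^k .
\]
By (\ref{mean}) and (\ref{ck2}), this implies
\[
\tfrac12y'+3h^2\le C\|g_t\|_2^2\,y\log(e+1/y)+e_k',\qquad e_k'\to0\text{ in }L^1_{\rm loc}(O(\rho)).
\]

Now $y\le C\|\rho-\rho^k\|_1$. So $\limsup_ky(s)\to0$ as $s$ decreases to the left endpoint of a component: use Lemma \ref{start} at $0$, and $Z_k\to Z$ at the other endpoints. By Osgood's lemma, $y\to0$ locally uniformly and $h\to0$ in $L^2_{\rm loc}$ on $O(\rho)$. Together with Lemma \ref{start} and the uniform convergence $Z_k\to Z$, this gives $\rho^k\to\rho$ in $C([0,T];\M)$.

Finally, $c_k\sqrt{Z_k}\to0$ in measure, by (\ref{ck2}) on $O(\rho)$ and by (\ref{ck}) on $\{Z=0\}$. Its square is uniformly integrable by (\ref{ck}), so it tends to $0$ in $L^2$. The first inequality in (\ref{ck}) now bounds the cost.
\end{proof}

\section{A Harnack inequality and exponential estimates}

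In this section $X$ solves (\ref{lat}), with a possibly random initial value of mass at most $L$. Constants may depend on $T$ and $L$, but not on $N$ or $\ve$. For $a\in(0,\infty)^{\T_N}$ we write $u=\log a$. For a function $w$ on $\T_N$, $\bar w$ is its mean and $w^\circ=w-\bar w$. The generator $\sum_i(\ve a_i\pp_i^2+\Delta_Nu(i)\pp_i)$ is symmetric with respect to
\[
\m=e^{-\En(u)/\ve}du,\qquad\En(u)=\tfrac12\sum_{\rm edges}(u(i)-u(j))^2 .
\]
The mass $|X|$ is a Feller diffusion with bracket $2\ve\int|X|dt$. In particular,
\begin{equation}\label{mass}
\E\exp\big(c\sup_{t\le T}|X_t|/\ve\big)\le e^{C/\ve}.
\end{equation}

Let $\zeta$ be the exit time from $(0,\infty)^{\T_N}$. The sum $\sum X\log X$ is bounded below and has drift $\ve N^2-2\En(u)$. So $\int_0^\zeta\En(u)dt<\infty$, and $X_{\zeta-}$ exists, on $\{\zeta<\infty\}$. Suppose its zero set $A$ were a proper subset of $\T_N$. Then the drift of $X(A)$ would tend to $+\infty$, and $\log X(A)$ would tend to $-\infty$ with an eventually positive drift. This is impossible, since a continuous local martingale cannot tend to $-\infty$. Thus $X_{\zeta-}=0$.

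For $t>0$ let $p_t$ be the density with respect to $\m$ of the law of $X_t$ on $\{t<\zeta\}$. It is smooth and positive by ellipticity.

\begin{lem}\label{har}
Solutions with ordered initial values can be coupled so that they remain ordered. Moreover,
\begin{equation}\label{H}
\ve\,\pp_i\log p_t(a)\ge-1/t,\qquad i\in\T_N .
\end{equation}
\end{lem}

\begin{proof}
We use the usual coupling of branching diffusions, in which the excess mass receives independent noise; cf.\ \cite{DaL}. Let $X_0=a$, and take a weak solution of (\ref{lat}) together with
\[
db(i)=\Delta_N\big(\log(X+b^+)-\log X\big)(i)\,dt+\sqrt{2\ve b^+(i)}\,dW'(i),\qquad b_0\ge0,
\]
where $W'$ is independent of $W$. When $b(i)\le0$ its drift is nonnegative and its noise vanishes, so $b\ge0$. The mass $|b|$ is a nonnegative local martingale, so $b$ exists up to $\zeta$. Then $X+b$ solves (\ref{lat}), and we continue it beyond $\zeta$.

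We have $d|b|=\sqrt{2\ve|b|}\,d\hat W$ for a Brownian motion $\hat W$ orthogonal to $W$, and hence independent of $W$. Both this equation and (\ref{lat}) have unique strong solutions. So up to $\zeta$ the process $|b|$ agrees with a Feller diffusion independent of $X$. That diffusion is extinct at time $t$ with probability $e^{-|b_0|/\ve t}$. For the semigroup killed at $\zeta$ and $f\ge0$, it follows that
\[
P_tf(a+b_0)\ge e^{-|b_0|/\ve t}P_tf(a).
\]
The kernel of $P_t$ with respect to $\m$ is continuous and symmetric, so it satisfies the same inequality in its second variable. Therefore $e^{|a|/\ve t}p_t(a)$ is increasing in $a$.
\end{proof}

Let $G_N$ be the inverse of $-\Delta_N$ on mean-zero functions. Its kernel satisfies
\begin{equation}\label{green}
G_N(x)=\tfrac1{2\pi}\log\tfrac1{|x|+1/N}+O(1).
\end{equation}
Let $\ell$ be the uniform probability on $\T_N$. For a measure $\nu$ on $\T_N$ put $\|\nu\|_{H^s}^2=\sum_k(1+|k|)^{2s}|\hat\nu(k)|^2$, with $k\in\mathbb Z^2\cap(-N/2,N/2]^2$. A function $w$ is given the norm of $w\ell$, whereas $\Delta_Nw$ is always read as the measure with masses $\Delta_Nw(i)$. The Fourier coefficients of $G_N$ are comparable to $|k|^{-2}$, so
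\begin{equation}\label{sob}
\|w^\circ\|_{H^1}^2\le C\En(w),\qquad\|w^\circ\|_{H^{15/16}}\le C|\Delta_Nw| .
\end{equation}
Until \S5, $Y$ is the centred Gaussian field on $\T_N$ with covariance $\ve G_N$. We set
\[
\Gamma(y)=e^{y-\ve G_N(0)/2}\ell,\qquad\Lambda(\nu)=1\vee\sup_{x,\;r\ge1/N}\frac{\nu(B(x,r))}r .
\]
Thus $\log\Gamma(y)=y+c_N$ for a constant $c_N=c_N(\ve)$. From now on $\ve\le\ve_0$, a small absolute constant.

\begin{lem}\label{gauss}
We have $\E\Lambda(\Gamma(Y))^{c/\ve}\le e^{C/\ve}$. There is a closed set $\G$ of mean-zero functions, with $\P(Y\in\G)\ge\frac12$, such that for all $y\in\G$ and all functions $w$,
\begin{gather}
\Lambda(\Gamma(y))\le C,\qquad\|y\|_{H^{-7/8}}+\|\Gamma(y)-\ell\|_{H^{-7/8}}\le\ve^{1/4},\label{good}\\
\bar w\le\log|e^w\Gamma(y)|+C(1+\|w^\circ\|_{H^{7/8}})^{1/2}.\label{jen}
\end{gather}
\end{lem}

\begin{proof}
Let $n=\lfloor2\pi/\ve\rfloor$. As for point vortices \cite{CLMP}, bound $\exp(\ve\sum_{j<k}G_N(x_j-x_k))$ by the average over $j\le n$ of $\exp(\frac{n\ve}2\sum_{k\ne j}G_N(x_j-x_k))$. By (\ref{green}), this gives $\E\,\Gamma(Y)(B(x,r))^n\le(Cr^{3/2})^n$ for $r\ge1/N$. Summing over $O(r^{-2})$ balls at each dyadic radius gives $\E\Lambda^n\le C^n$. This proves the first assertion, and shows that $\Lambda\le2C$ with probability close to one.

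For dyadic $K\ge1$, let $Y^K$ be the part of $Y$ with frequencies $|k|\le K$. Its pointwise variance is $s_K^2\le C\ve\log(2K)$. Put
\[
\Gamma^K=e^{-Y^K+s_K^2/2}\,\Gamma(Y),
\]
which is independent of $Y^K$. Let $\ve G^K$ be the covariance of $Y-Y^K$. Then $\|G^K\|_{L^4(\ell)}\le CK^{-1/2}$ by the Hausdorff--Young inequality, and $|G^K|\le|G_N|+C\log(2K)$. Hence
\[
\E\|\Gamma^K-\ell\|_{H^{-7/8}}^2\le C\|e^{\ve G^K}-1\|_{L^2(\ell)}\le C\ve K^{-3/8},\qquad
\E\,\Gamma^K(Y^K)^2\le C\ve\log(2K).
\]
In the same way, both norms in (\ref{good}) have second moment $O(\ve)$. By Chebyshev's inequality we may define $\G$ by (\ref{good}) together with
\[
\|\Gamma^K-\ell\|_{H^{-7/8}}\le\tfrac12K^{-1/8},\qquad|\Gamma^K(Y^K)|\le K^{1/8}\qquad\text{for all }K.
\]
On $\G$, Jensen's inequality for $\Gamma^K/|\Gamma^K|$ gives
\[
\log|e^w\Gamma|\ge\bar w-CK^{1/8}-K^{-1/8}\|w^\circ\|_{H^{7/8}}.
\]
Optimizing in $K$ proves (\ref{jen}).
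\end{proof}

Let $y$ be a measurably chosen point of $\G$ closest to $Y$ in the norm $\En^{1/2}$. By Borell's inequality \cite{Bo},
\begin{equation}\label{bor}
Y=y+h,\qquad y\in\G,\qquad\P(\En(h)>r)\le e^{-r/\ve}.
\end{equation}

The next proposition is the main estimate. The penalty $\Pi$ will be used to localize near a small atom. The choice $\chi=0$ describes the law of $X_t$ itself.

\begin{prp}\label{rep}
Let $0<t\le T$, $0\le\chi\le1$, $\lambda>0$, and $\Pi(a)=\frac12\log(1+a(\chi)/\lambda)$. There is a sub-probability space $(\Omega,\mathbf P)$ carrying a variable $a$ with law $e^{-\Pi/\ve}p_t\m$, functions $y\in\G$, $h=h^\circ$ and $v$, and a measure $\omega\ge0$, such that
\[
a=e^v\Gamma(y+h)=e^{h+v}\Gamma(y),\qquad\Delta_Nv\le\omega .
\]
Moreover, with $\Xi=1+|a|+\En(h)+\log\Lambda(\Gamma(y+h))+t|\omega|$,
\begin{equation}\label{xi}
\int e^{c\Xi/\ve}d\mathbf P\le e^{C/\ve},\qquad
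\mathbf P(\omega(\chi)>2)\le\frac Ct\Big(\frac{2\lambda}t\Big)^{1/2\ve}+4e^{-1/8\ve^2}.
\end{equation}
\end{prp}

\begin{proof}
In the variable $u$, the logarithmic gradient of the density of this law is $\ve^{-1}(\Delta_Nu+V)$, where $V=\ve\nabla_u\log p_t-\nabla_u\Pi$. By (\ref{H}),
\[
-V\le\omega^0:=a/t+\nabla_u\Pi,\qquad\nabla_u\Pi\ge0,\qquad|\nabla_u\Pi|\le\tfrac12 .
\]
We run an auxiliary Langevin dynamics and subtract its linear part, as in \cite{DD}. We choose the mobility $G_N+\ve^{-1}\mathbf1\mathbf1^{\top}$, which gives
\[
dU^\circ=(-U^\circ+G_NV)\,dr+\sqrt{2\ve G_N}\,dW^1,\qquad d\bar U=\ve^{-1}V(1)\,dr+\sqrt2\,dW^2 .
\]
This diffusion has constant covariance and a finite symmetrizing measure, so it is conservative. Let $\mathbf P$ be its stationary path measure on $r\le0$, whose total mass is at most one. Put $a_r=e^{U_r}$ and $a=a_0$. Then
\[
U_0^\circ=Y+G_N\tilde V,\qquad\tilde V=\int_{-\infty}^0e^rV_r\,dr,\qquad Y=\int_{-\infty}^0e^r\sqrt{2\ve G_N}\,dW^1_r .
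\]
Under the normalized measure, $Y$ is Gaussian with covariance $\ve G_N$. We decompose it as in (\ref{bor}).

To control $\kappa=\tilde V(1)$ we use the forward--backward argument of Lyons and Zheng \cite{LZ}. By reversibility, $\bar U$ solves the same equation in reversed time. Integrate $e^r$ against both equations and add. The terms $\int e^rd\bar U$ cancel, so $2\kappa/\ve$ is a sum of two standard Gaussian variables. In particular,
\[
\mathbf P(|\kappa|>x)\le4e^{-x^2/2\ve^2}.
\]
The same identity on finite intervals, together with $V+\omega^0\ge0$ and the integrability of $\omega^0$, shows that the integral $\tilde V$ converges.

Define $v$ by $a=e^v\Gamma(Y)$. Then
\[
\Delta_Nv=-\tilde V+\kappa\ell\le\omega:=\int_{-\infty}^0e^r\omega^0_r\,dr+|\kappa|\ell .
\]
The first bound in (\ref{xi}) follows from (\ref{mass}), stationarity, Jensen's inequality, Lemma \ref{gauss} and (\ref{bor}). For the second, note that
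\[
\omega(\chi)\le1+|\kappa|+\frac1t\int_{-\infty}^0e^r|a_r|1_{\{a_r(\chi)>t/2\}}dr .
\]
On $\{a(\chi)>t/2\}$ we have $e^{-\Pi/\ve}\le(2\lambda/t)^{1/2\ve}$. Markov's inequality finishes the proof.
\end{proof}

Since $u^\circ=y+h+v^\circ$ and $|\Delta_Nv|\le2|\omega|$, the bounds (\ref{sob})--(\ref{jen}) give
\begin{equation}\label{drift}
|\Delta_Nu(f)|\le C\|f\|_{C^3}\,\Xi/t,\qquad\bar u-c_N\le C\,\Xi/\sqrt t .
\end{equation}
Write $X=X_0+D+M$, where $D_t=\int_0^{t\wedge\zeta}\Delta_N\log X_s\,ds$. Then $M(f)$ is a martingale with bracket $2\ve\int X(f^2)dt$.

\begin{prp}\label{tight}
For each $R$ there is a compact set $K\subset C([0,T];\M\times H^{-5}(\T))$ such that $\P((X,M)\notin K)\le e^{-R/\ve}$ for all $N$ and all $\ve\le\ve_0$.
\end{prp}

\begin{proof}
By (\ref{mass}) we may stop all processes when their mass exceeds a large constant. The bracket of $M$ in $H^{-2}(\T)$ then grows at rate $O(\ve)$. The exponential inequality for Hilbert space valued martingales \cite{KS} gives the assertion for $M$.

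It remains to estimate the modulus of continuity of $X(f)$ for smooth $0\le f\le1$. For $s\ge\tau>0$, Jensen's inequality with (\ref{xi}) and (\ref{drift}) gives
\[
\P\Big(\int_s^{s+l}|\dot D(f)|dt>\delta\Big)\le\exp\big((C-c_f\tau\delta/l)/\ve\big).
\]
So only an initial interval $[0,\tau]$ needs attention. Replacing $f$ by $1-f$, it suffices to bound $X_t(f)-X_0(f)$ from above there.

Let $X''_0$ be independent of $X_0$, with law $\m$ conditioned on $\{\delta\le|a|\le2\delta\}$. Let $X'_0=X_0+X''_0$. Gluing two couplings from Lemma \ref{har} along $X'$, we obtain solutions with
\begin{equation}\label{triple}
X\le X',\qquad X''\le X' .
\end{equation}
Under $\m$, the pair $(u^\circ,\log|a|)$ is distributed as a multiple of ${\rm Law}(Y)\otimes dr$. By symmetry,
\begin{equation}\label{stat}
\text{on }\{\delta/2\le|X''_t|\le4\delta\},\text{ the law of }(u''_t)^\circ\text{ is at most }3\,{\rm Law}(Y).
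\end{equation}
On this event $c_N-\bar u''_t\le\log\big(2\Lambda(\Gamma((u_t'')^\circ))/\delta\big)$. Let $V_t=\bar u'_t-\bar u''_t$ on this event, and $V_t=0$ otherwise. By Lemma \ref{gauss} and (\ref{drift}) for $X'$, we get $\E e^{c\sqrt t\,V_t/\ve}\le e^{C_\delta/\ve}$. Jensen's inequality with the weight $t^{-1/2}$ then gives
\[
\P\Big(\int_0^\tau V_t\,dt>\eta\Big)\le\exp\big((C_\delta-c\eta/\sqrt\tau)/\ve\big).
\]
Outside an event of probability $2e^{-c\delta/\ve\tau}$, the mass $|X''|$ stays in $[\delta/2,4\delta]$ up to time $\tau$. In that case, since $u'\ge u''$ and $|\Delta_Nf(i)|\le C_fN^{-2}$,
\[
X_t(f)\le4\delta+(X'_t-X''_t)(f)\le4\delta+X_0(f)+C_f\int_0^\tau V\,ds+(M'_t-M''_t)(f)
\]
for $t\le\tau$. Choosing first $\delta$ and then $\tau$ small completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We work along $(\ve_n,N_n)$ and often omit $n$. Call a point \emph{$R$-accessible} for random variables $\xi_n$ if $\limsup\ve_n\log\P(\xi_n\in U)\ge-R$ for each of its neighbourhoods $U$. For exponentially tight sequences, a covering argument gives three facts. The $R$-accessible points form a compact set. This set meets every closed set $A$ with $\limsup\ve_n\log\P(\xi_n\in A)\ge-R$. An $R$-accessible point for $\xi_n$ extends to one for any exponentially tight sequence $(\xi_n,\xi_n')$.

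Our main task is to show that an $R$-accessible path $\rho$ has $I_z(\rho)\le R$.

\subsection{Identification of the drift}

\begin{lem}\label{BM}
Let $a_n=e^{w_n}\Gamma(y_n)\to\mu$ weakly, where $w_n=h_n+v_n$, $h_n=h_n^\circ$ and $y_n\in\G$ are deterministic. Suppose that $\En(h_n)$, $\Lambda(\Gamma(y_n+h_n))$ and $|\Delta_Nv_n|$ are bounded. Then, along a subsequence, $w_n^\circ\to w$ in Fourier coefficients, $(\Delta_Nv_n)^\pm\to\nu^\pm$ weakly, and $e^{\bar w_n}\to\gamma\in[0,\infty)$. Moreover, $\Delta w-(\nu^+-\nu^-)\in H^{-1}$, and
\[
\mu=\gamma e^wdx\quad\text{outside the finite set }\Sigma=\{x:\nu^-(\{x\})\ge\pi\}.
\]
\end{lem}

\begin{proof}
Everything except the last formula follows from (\ref{sob}) and (\ref{jen}). Put $\tilde a_n=e^{w_n^\circ}\Gamma(y_n)=e^{v_n^\circ}\Gamma(y_n+h_n)$.

We first use the Jensen argument of \cite{BM}. If $x\notin\Sigma$, then some ball $B(x,2\delta)$ has $(\Delta_Nv_n)^-$-mass at most $\pi$ for large $n$. Since $v_n^\circ=-G_N\Delta_Nv_n$, (\ref{green}) and Jensen's inequality give probability measures $q_n$ with
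\[
e^{v_n^\circ(i)}\le C\sum_jq_n(j)(|i-j|+1/N)^{-1/2},\qquad i\in B(x,\delta).
\]
Let $\varphi\ge0$ be continuous and supported outside $\Sigma$. The bound on $\Lambda$ now implies
\[
(\varphi\tilde a_n)(B(x,r))\le Cr^{1/2}\qquad\text{for all }x\text{ and }r\ge1/N .
\]
A measure $\nu$ with this property satisfies $\sum_{|k|\le K}|\hat\nu(k)|^2\le CK^{3/2}$, so it is bounded in $H^{-7/8}$. On the other hand, the Fej\'er mean $w_n^K$ of $w_n^\circ$ satisfies
\begin{equation}\label{fej}
\|w_n^\circ-w_n^K\|_{H^{7/8}}\le CK^{-1/16},
\end{equation}
and it converges uniformly to the Fej\'er mean $w^K$ of $w$.

If $\gamma=0$ we conclude that $\mu(\varphi)=0$. Assume $\gamma>0$. For continuous $f$,
\[
\tilde a_n(\varphi)\ge\Gamma(y_n)\big(\varphi e^f(1+w_n^\circ-f)\big)\longrightarrow\int\varphi e^f(1+w-f),
\]
by (\ref{good}) and (\ref{fej}). The supremum over $f$ gives $\mu(\varphi)\ge\gamma\int\varphi e^w$. In particular $e^w\in L^1$. In the other direction, convexity gives
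\[
\tilde a_n(\varphi)\le\Gamma(y_n)(\varphi e^{w_n^K})+(\varphi\tilde a_n)(w_n^\circ-w_n^K).
\]
Hence $\mu(\varphi)\le\gamma\int\varphi e^{w^K}+CK^{-1/16}$. Since $e^{w^K}\le(e^w)^K$, we may let $K\to\infty$.
\end{proof}

In the next proposition the initial values may be random, with bounded mass.

\begin{prp}\label{acc}
Let $(\rho,M)$ be $R$-accessible, and put $D=\rho-\rho_0-M$. There are $c_R,C_R>0$ such that the following hold.
\begin{enumerate}
\item[\rm(i)] $dM=\theta\rho\,dt$ for some $\theta$ with $\frac14\int_0^T\rho_t(\theta_t^2)dt\le R$.
\item[\rm(ii)] For every $t>0$, $\rho_t$ is the sum of a density $\rho_t^{ac}$ and at most $C_R/t$ atoms. There are no atoms if $|\rho_t|<c_Rt$.
\item[\rm(iii)] $D$ is locally Lipschitz from $(0,T]$ to $H^{-5}$, and $\dot D_t=\Delta\log\rho_t^{ac}$ for a.e.\ $t$ with $\rho_t^{ac}\ne0$.
\item[\rm(iv)] On each compact interval $J\subset O(\rho)$ we have $\dot D_t=\Theta_t\rho_t-S_t$, with measures $S_t\ge0$ and $\int_J(\rho_t(\Theta_t^2)+|S_t|)dt<\infty$.
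\item[\rm(v)] For a.e.\ $t$ with $\rho_t^{ac}\ne0$, we have $\dot D_t(\{x\})\le-1$ whenever $0<\rho_t(\{x\})<c_Rt$.
\end{enumerate}
\end{prp}

\begin{proof}
For smooth $f(t,x)$, integration by parts shows that $\int f\,dM$ is a continuous function of the path. The same holds for $X$ and $D$.

(i) The variable $\exp\ve^{-1}\big(\int f\,dM-\int X(f^2)dt\big)$ has mean at most one. Hence, at the accessible point, $\int f\,dM-\int\rho(f^2)dt\le R$ for all $f$. The Riesz representation theorem gives (i).

(ii) Assume $\rho_t\ne0$. Put $c_R=\frac12e^{-2(R+3)}$ and $\lambda=c_Rt$. Let $0\le\chi\le1$ be continuous with $\rho_t(\chi)<\lambda$. Then $\Pi<1$ near $\rho_t$. So in Proposition \ref{rep}, each neighbourhood of $\rho_t$ has $\mathbf P$-measure at least $e^{-(R+2)/\ve}$ for infinitely many $n$. By (\ref{xi}) we can select, along a subsequence, realizations with
\begin{equation}\label{real}
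a_n\to\rho_t,\qquad\Xi_n\le C_R,\qquad\omega_n(\chi)\le2 .
\end{equation}
Lemma \ref{BM} applies, and $|\nu^-|=|\nu^+|\le C_R/t$. Taking $\chi=0$ proves the first assertion. If $|\rho_t|<\lambda$ we may take $\chi=1$. Then $|\nu^-|\le2<\pi$, so $\Sigma$ is empty.

(iii) Along a subsequence, let $\mathbb Q_n$ be $\P$ conditioned on neighbourhoods that shrink to $(\rho,M)$ and have probability at least $e^{-(R+1)/\ve}$. Let $D^n$ be the lattice drift. By (\ref{xi}) and (\ref{drift}), for $\|f\|_{C^3}\le1$,
\[
\mathbb Q_n(|\dot D^n_t(f)|>x)\le\exp\big((C_R-ctx)/\ve\big).
\]
This gives the Lipschitz bound and uniform integrability.

If $\rho_t^{ac}\ne0$, then $\dot D_t^n(f)\to\int\Delta f\log\rho_t^{ac}$ in $\mathbb Q_n$-probability. Otherwise we could choose the realizations (\ref{real}), with $\chi=0$, so that $\Delta_Nu_n(f)$ stays away from this value. But Lemma \ref{BM} and (\ref{good}) give $u_n^\circ\to w$ and $\rho_t^{ac}=\gamma e^w$ with $\gamma>0$, a contradiction. The bounded functions $t\mapsto\E_{\mathbb Q_n}\dot D^n_t(f)$ converge weakly to $\dot D(f)$ on compact subsets of $(0,T]$, so (iii) follows.

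(iv) Let $J=[t_1,t_2]$. Paths near $\rho$ satisfy $\zeta>t_2$. On this event, by symmetry, the process reversed on $J$ is the space-time Doob transform of $X$ by $p_t$. Its drift at site $i$ is
\[
\Delta_Nu(i)+2\ve X(i)\,\pp_i\log p_t(X)\ \ge\ \Delta_Nu(i)-2X(i)/t ,
\]
by (\ref{H}). Apply the argument of (i) to the reversed process, with test function $-f$ where $f\ge0$. It gives
\[
\int_Jf\,d(\rho+D)-\int_J\rho_t(2f/t+f^2)dt\le R .
\]
Now $d\rho=dD+\theta\rho\,dt$. Rescaling $f$, we obtain $\int_Jf\,dD\le C\|f\|_{L^2(\rho\,dt)}$ for all smooth $f\ge0$. By the Hahn--Banach theorem there is $\Theta\in L^2(\rho\,dt)$ with $\dot D\le\Theta\rho$. Finally $|S_t|=\rho_t(\Theta_t)$, because $\dot D_t(1)=0$.

(v) Choose $\chi$ in (\ref{real}) with $\chi(x)=1$. Then $\nu^+(\{x\})\le2$. Since $x$ is an atom of $\rho_t$, it lies in $\Sigma$, so $\nu^-(\{x\})\ge\pi$. By (iii) and (iv), $\Delta w=\dot D_t$ is a measure. It differs from $\nu^+-\nu^-$ by a measure in $H^{-1}$, and such a measure has no atoms. Thus $\dot D_t(\{x\})\le2-\pi<-1$.
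\end{proof}

\subsection{Exclusion of atoms}

Now let $X_0\to z$ with $z\neq0$ nonatomic, and let $(\rho,M)$ be $R$-accessible. We show that no $\rho_t$ has an atom. Put $m_x(t)=\rho_t(\{x\})$. By (i) and (iv), $m_x$ is locally absolutely continuous on $O(\rho)$, with
\begin{equation}\label{mx}
m_x'=\dot D_t(\{x\})+\theta(t,x)m_x .
\end{equation}
It is continuous on all of $[0,T]$, because $\rho$ is weakly continuous and $\rho_t$ is nonatomic for $t\notin O(\rho)$.

\medskip\noindent\emph{Step 1: small atoms cannot appear.} Suppose that $\rho_{t_0}$ is nonatomic. Suppose also that, for $t\in(t_0,t_1)$, all atoms of $\rho_t$ are smaller than $c_Rt$, and $\rho_t^{ac}\ne0$ unless $\rho_t=0$. Wherever $m_x>0$ in this interval, (v) and (\ref{mx}) give
\[
(\log m_x)'\le-\frac1{m_x}+|\theta(t,x)|\le\tfrac14\theta(t,x)^2m_x\le\tfrac14\rho_t(\theta_t^2).
\]
The right side is integrable, so $m_x$ cannot leave $0$. Hence there are no atoms on $(t_0,t_1)$.

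\medskip\noindent\emph{Step 2: short times.} Take the coupling (\ref{triple}) with $\delta=1$. Extend $(\rho,M)$ to an $R$-accessible point of the three processes and their martingale parts. Then $\rho\le\rho'$, $\rho''\le\rho'$ and $\rho'_0=z+\rho''_0$.

For small $t\ge0$ we have $\frac12<|\rho''_t|<4$. By (\ref{stat}), (\ref{bor}) and Lemma \ref{gauss}, Lemma \ref{BM} applies to $\rho''_t$ with constant $v_n$. It gives $\rho''_t=e^{u''_t}$ with $u''_t\in H^1$. So $\rho'_0$ is nonatomic, and $\log(\rho'_t)^{ac}\ge u''_t$.

The averages of an $H^1$ function over $B(x,r)$ are $O(|\log r|^{1/2})$. A positive atom at $x$ of the measure $\dot D'_t=\Delta\log(\rho_t')^{ac}$ would make the averages of $\log(\rho_t')^{ac}$ tend to $-\infty$ at a rate proportional to $|\log r|$. So there is no such atom. Now (\ref{mx}) for $\rho'$ and the Cauchy--Schwarz inequality yield
\[
\sup_x\rho'_t(\{x\})\le\frac t4\int_0^t\rho'_s({\theta'_s}^2)ds=o(t).
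\]
By Step 1, $\rho'$ has no atoms for small times. The same then holds for $\rho\le\rho'$.

\medskip\noindent\emph{Step 3: all times.} Suppose atoms occur, and let $t_0>0$ be the infimum of the times at which they do. By continuity of each $m_x$, the measure $\rho_{t_0}$ is nonatomic. So the largest atom of $\rho_t$ tends to $0$ as $t\downarrow t_0$. By (ii), the total mass of the atoms is then less than $c_Rt$ for $t$ near $t_0$. Again by (ii), such a $\rho_t$ cannot be nonzero and purely atomic. Step 1 now gives a contradiction.

\subsection{Regularity and the upper bound}

We now know that $\rho_t=e^{u_t}$ on $O(\rho)$. On each compact interval $J=[t_1,t_2]\subset O(\rho)$,
\[
\pp_t\rho=\Delta u+\theta\rho,\qquad\Delta u=\Theta\rho-S .
\]
It remains to check the integrability required of a solution. Let a superscript $\delta$ denote convolution with a standard mollifier supported in $B(0,\delta)$, and let $G$ be the Green function of $\T$.

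First, $S_t$ is nonatomic for a.e.\ $t$. Indeed, integrating $\frac d{dt}\int(\rho^\delta-k)^+$ gives
\[
\int_J\int_{\{\rho^\delta>k\}}S^\delta\le\int(\rho_{t_1}-k)^++\int_J\int_{\{\rho^\delta>k\}}(|\theta+\Theta|\rho)^\delta .
\]
By uniform integrability, the right side tends to $0$ as $k\to\infty$, uniformly in $\delta$. Suppose $S_t$ has an atom at $x$. Since $\Theta_t\rho_t$ has none, the representation $u-\bar u=G*(S-\Theta\rho)$ shows that $\rho_t^\delta\ge e^{u_t^\delta}\to\infty$ uniformly on $B(x,\delta)$. So the lower limit of the inner integral on the left is at least $S_t(\{x\})$, for every $k$. Fatou's lemma proves the claim.

Next, fix a time at which $\Delta u$ is a nonatomic measure. For $x'\in B(x,\delta)$,
\[
u(x')-u^\delta(x)=-\int\big(G(x'-x'')-G^\delta(x-x'')\big)\,\Delta u(dx'').
\]
The region $|x''-x|>\sqrt\delta$ contributes $O(\sqrt\delta)$. The remaining region has $|\Delta u|$-mass at most $\eta_\delta$, where $\eta_\delta\to0$ uniformly in $x$. The mollified average in $x'$ of $\exp|G(x'-x'')-G^\delta(x-x'')|$ is bounded uniformly. By Jensen's inequality, for each $p\geq1$ and small $\delta$, the mollified average of $e^{p(u-u^\delta(x))}$ is at most $e^{Cp\sqrt\delta}C^{p\eta_\delta}$. Thus, for a.e.\ $t$,
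\begin{equation}\label{gap}
\rho_t\in\bigcap_{p<\infty}L^p,\qquad\|\log\rho_t^\delta-u_t^\delta\|_\infty\to0 .
\end{equation}

For $\beta$ as in (\ref{ent}),
\[
\frac d{dt}\int\Phi_\beta(\rho^\delta)=\int\beta(\log\rho^\delta)\big(\Delta u^\delta+(\theta\rho)^\delta\big).
\]
The total variation of $\Delta u_t$ is integrable on $J$. By (\ref{gap}) and dominated convergence, we may therefore replace $\beta(\log\rho^\delta)$ by $\beta(u^\delta)$ with an error tending to $0$ in $L^1(J)$. Integrating by parts and letting $\delta\to0$ proves (\ref{ent}) for all $s<t$ in $J$, with $g=\theta\sqrt\rho$.

Now apply Lemma \ref{Lp}, starting from a time at which (\ref{gap}) holds, and then (\ref{mean}). This shows that $\rho$ is a solution of (\ref{sk}). By (i),
\begin{equation}\label{up}
\rho\text{ is $R$-accessible}\quad\Longrightarrow\quad I_z(\rho)\le R .
\end{equation}
With Proposition \ref{tight}, this is the upper bound. By Lemma \ref{start}, the only $0$-accessible path is $\Rc_\cdot z$. The compact sets of $R$-accessible paths shrink to it as $R\downarrow0$, so the complement of any neighbourhood of it has exponentially small probability. This proves part (b).

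\subsection{The lower bound}

By Proposition \ref{dense}, it suffices to treat a neighbourhood $U$ of a path $\rho^*$ that is smooth and positive for $t>0$ and has source $\theta\rho^*$, with $\theta$ smooth and vanishing near $t=0$. Put
\[
A=\tfrac12\int\theta\,dM-\tfrac14\int X(\theta^2)dt,\qquad d\P^\theta=e^{A/\ve}d\P .
\]
By (\ref{mass}), Novikov's criterion holds on short time intervals, so $\P^\theta$ is a probability measure. Under $\P^\theta$, the process $M-\int\theta X\,dt$ is a martingale with the same bracket as before. Hence $\P^\theta(\sup|X|>L')\le C/L'$, and this martingale tends to $0$ in probability. By the Cauchy--Schwarz inequality, for every event $B$,
\[
\P^\theta\big(B\cap\{\sup|X|\le L'\}\big)\le e^{C_{L'}/\ve}\,\P(B)^{1/2}.
\]
So the laws of $(X,M)$ under $\P^\theta$ are tight. Every limit law is carried by points that are $R$-accessible for some $R$ and satisfy $dM=\theta\rho\,dt$.

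By \S4.3, such a $\rho$ is a solution with source $\theta\rho$. Its mass never vanishes, since $\theta$ is bounded. It agrees with $\rho^*$ near $t=0$ by Lemma \ref{start}, and afterwards by (\ref{L1}) and Gronwall's lemma. Thus $X\to\rho^*$ and $A\to I_z(\rho^*)$ in $\P^\theta$-probability. Consequently
\[
\liminf\ve\log\P(X\in U)=\liminf\ve\log\E^\theta\big[e^{-A/\ve};X\in U\big]\ge-I_z(\rho^*).
\]
The lower bound and (\ref{up}) identify $\{I_z\le R\}$ with the compact set of $R$-accessible paths. So $I_z$ is a good rate function. \qed

\section{Proof of Theorem \ref{T2}}

(a) Tightness follows from Proposition \ref{tight} with $\ve$ fixed. Let $\Psi$ be bounded and continuous on $C([0,T];\M)$, and let $\ve_n\to0$. Choose $N_n\ge n$ in the subsequence defining $P_{\ve_n}$ so large that two conditions hold: $X_0^{\ve_n,N_n}$ is within $1/n$ of $z_{\ve_n}$, and $\E e^{-\Psi(X^{\ve_n,N_n})/\ve_n}$ is within a factor $2$ of $\int e^{-\Psi/\ve_n}dP_{\ve_n}$. Theorem \ref{T1} and Varadhan's lemma give
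\[
\ve_n\log\int e^{-\Psi/\ve_n}dP_{\ve_n}\longrightarrow-\inf(\Psi+I_z).
\]
Since $I_z$ is good, this Laplace principle is equivalent to the LDP.

\medskip
(b) Here $Y$ is again the continuum field. For fixed small $\ve$, the lattice pair $(Y,\Gamma(Y))$ converges in law to the continuum pair, by the usual second moment computation. So Lemma \ref{gauss} gives exponential tightness of the continuum pair. A diagonal argument also shows that any $R$-accessible point for it is $R$-accessible for lattice pairs along some $N_n\to\infty$. By (\ref{bor}) and Lemma \ref{BM} with $v_n=0$, every such point has the form
\begin{equation}\label{cont}
(w,e^wdx),\qquad\|\nabla w\|_2\le C_R .
\end{equation}
By (\ref{dom}) and the Cauchy--Schwarz inequality, uniformly in $t\in[0,T]$,
\begin{equation}\label{cs}
\P(Y_t\in B,\ \delta\le|X_t|\le\delta^{-1})\le C_\delta\,e^{C/\ve}\,\P(Y\in B)^{1/2}.
\end{equation}
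Hence, while the mass lies in this range, the drift satisfies the exponential bound used in Proposition \ref{tight}, now without the factor $1/t$. While $|X|<\delta$ we have $|X(f)|\le\delta\|f\|_\infty$. Together with (\ref{mass}), this gives exponential tightness of $(X,M)$.

Let $(\rho,M)$ be $R$-accessible. By (\ref{cont}) and (\ref{cs}), each nonzero $\rho_t$, including $\rho_0$, has the form $e^{u_t}$ with $\|\nabla u_t\|_2\le C_R$. The proof of Proposition \ref{acc}(iii) gives $\dot D=\Delta u$ on $O(\rho)$. By the Moser--Trudinger inequality, $\rho$ is bounded in $L^2$. The argument for Proposition \ref{acc}(i), applied conditionally on $X_0$, gives
\[
I^0(\rho_0)+\int f\,dM-\int\rho(f^2)dt\le R\qquad\text{for all smooth }f.
\]
So $\rho$ is a solution, and $I^0(\rho_0)+I_{\rho_0}(\rho)\le R$. This proves the upper bound.

For the lower bound, let $I^0(z)<\infty$. Then $z$ is accessible for $X_0$, so $z\in L^2\setminus\{0\}$. Condition $X_0$ on neighbourhoods of $z$ that shrink so slowly that their probabilities are at least $e^{-(I^0(z)+o(1))/\ve}$. The conditioned processes are weak solutions and satisfy (\ref{dom}) with a larger constant. The argument of \S4.4 applies to them without change and gives the lower bound $-I^0(z)-I_z(\rho)$. Goodness of the rate function follows as before. \qed

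\end{document}
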